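\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}

\title{Central potentials and the existence of algebraic bound states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the fractional power and polynomial generalisations of the Coulomb potential have real algebraic bound states with any number of nodes. Any block of consecutive couplings of the right length can be used for the tuning. We then treat the Dirac equation, for which Brihaye, Devaux and Kosinski found no such states. For every $N$, every $n\ge1$, every channel $j=l+1/2$ and every subcritical Coulomb coupling, there is a purely electrostatic potential $-\sum_{k=1}^N\alpha_kr^{-k/N}$, with all $\alpha_k>0$, which has an algebraic bound state with $n$ nodes. The channels $j=l-1/2$ and the Klein-Gordon equation are treated at weak coupling.
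\end{abstract}

\section{Introduction}

Few spectral problems of quantum mechanics can be solved in closed form. Many more are quasi exactly solvable: some of their eigenfunctions become elementary when the coupling constants obey suitable relations \cite{tur,ush}. We call an eigenfunction algebraic if, in a suitable variable, it is the product of a power, a polynomial and the exponential of a polynomial.

Brihaye, Devaux and Kosinski \cite{bdk} studied such eigenfunctions for two extensions of the Coulomb potential, one by fractional powers of $r$ and one by a polynomial. The simplest members have a hidden $sl_2$ structure. For the general member they counted equations and parameters, a procedure which does not tell whether the resulting couplings are real. With the exponential factor given, the question is a confluent Heine-Stieltjes problem. Its Bethe equations and the counting of complex solutions are discussed in Refs.~\cite{zhang,shap}, and real solutions follow from the variational argument of Stieltjes \cite{szego}. In this approach the couplings which dominate at short distance are outputs and cannot be prescribed.

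The Dirac equation is harder. Ref.~\cite{bdk} ends by reporting that the same modifications of the Coulomb potential gave no algebraic solution. Later constructions use a Lorentz scalar potential \cite{bk,zno,cf}, a magnetic field \cite{ch} or a tensor coupling \cite{bn}. In Ref.~\cite{bn} reality is examined numerically for the lowest states, and it fails in part of the parameter range. The closest work on fractional powers is that of Agboola and Zhang \cite{az}. They treat square and cube roots with equal scalar and vector potentials, in which case the Dirac equation reduces to a Schr\"odinger equation. The electrostatic inverse square root potential has been solved in one dimension in terms of special functions \cite{ish}. We know of no algebraic bound state of the radial Dirac equation for a purely electrostatic potential with fractional powers.

In this note we first show that, in both Schr\"odinger problems, any block of consecutive couplings of the right length can be tuned to real values so as to give an algebraic state with $n$ nodes (Theorem 1). In particular, all the terms more singular than $1/r$ can be removed. This opens the way to the relativistic equations. Our main result, Theorem 3, gives algebraic Dirac bound states for all $N$, all $n\ge1$ and all subcritical Coulomb couplings when $j=l+1/2$. Theorems 2 and 4 cover the Klein-Gordon equation and the remaining Dirac channels at weak coupling.

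The proofs rest on the Brouwer degree \cite{deim}, which has served before to produce real solutions of related algebraic problems \cite{eg}. We use the following standard facts. Let $\Phi_t$, $0\le t\le1$, be a continuous family of maps from an open set $\mathcal O\subset\mathbb R^d$ to $\mathbb R^d$, whose zeros form a compact subset of $[0,1]\times\mathcal O$. Then the degree of $\Phi_t$ is defined and independent of $t$. It is $\pm1$ if $\Phi_t$ has just one zero and this zero is nondegenerate. If the degree is not zero, $\Phi_t$ has a zero.

\section{Schr\"odinger equations}

We consider the radial equation ($\hbar=2m=1$)
\be\label{schr}
\Big\{\frac{d^2}{dr^2}+E-V(r)-\frac{l(l+1)}{r^2}\Big\}\psi=0 .
\ee
As an example, for any $\xi>0$ the function
\[
\psi=r^{l+1}(\sqrt r-\xi)\exp\Big(\frac{\sqrt r}{\xi}-\frac{4l+5}{4\xi^2}\,r\Big)
\]
is a solution for
\[
V=-\frac{4l+5}{4\xi^3\sqrt r}-\frac{(l+1)(4l+7)}{2\xi^2r},\qquad E=-\frac{(4l+5)^2}{16\xi^4}.
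\]
This is one of the $sl_2$ solutions of Ref.~\cite{bdk}, for which the $r^{-3/2}$ term happens to vanish. We shall see that such cancellations can always be arranged.

Put $r=x^N$, $\theta=x\,d/dx$ and $\psi=r^{1/2}\phi$. Eq.~(\ref{schr}) becomes
\be\label{om}
\theta^2\phi=\Omega\,\phi,\qquad \Omega=\mu^2+N^2r^2(V-E),\qquad \mu=N(l+\tfrac12).
\ee
For the potentials of interest $\Omega=\sum_{k=0}^{2D}\Omega_kx^k$ is a polynomial of even degree.

\begin{theorem}
Let $n\ge1$ and $0\le a\le D-1$. Prescribe arbitrary real values for the $\Omega_k$ with $k\le a$ or $k>a+D$, subject to $\Omega_0=\mu^2$, $\mu>0$, and $\Omega_{2D}>0$. Then there are real values of $\Omega_{a+1},\dots,\Omega_{a+D}$ for which Eq.~(\ref{om}) has a solution
\[
\phi=x^\mu e^{q(x)}p(x),\qquad p=\prod_{j=1}^n(x-\xi_j),\qquad 0<\xi_1<\dots<\xi_n ,
\]
where $q$ is a real polynomial of degree $D$ with negative leading coefficient.
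\end{theorem}

The logarithmic derivative $y=\theta\phi/\phi$ has to satisfy $\theta y+y^2=\Omega$. We first encode the prescribed data in a real polynomial $h=\sum_{k=0}^Dh_kx^k$. Starting from $h_0=\mu$, we determine $h_1,\dots,h_a$ successively by
\[
\theta h+h^2=\Omega+O(x^{a+1})\qquad(x\to0).
\]
Starting from $h_D=-\sqrt{\Omega_{2D}}$, we determine $h_{D-1},\dots,h_{a+1}$ successively by
\[
h^2=\Omega+O(x^{D+a})\qquad(x\to\infty).
\]
We then try
\be\label{y}
y=h(x)+\sum_{j=1}^n\Big(\frac{x}{\xi_j}\Big)^{a}\frac{x}{x-\xi_j}.
\ee
The difference $y-\theta p/p$ is a polynomial with constant term $\mu$ and leading term $h_Dx^D$, so $\phi$ has the required form. The sum in (\ref{y}) is $O(x^{a+1})$ at the origin and $O(x^a)$ at infinity. Hence $\theta y+y^2$ has all the prescribed coefficients, and it only remains to remove its poles. The double poles cancel. The residue at $\xi_i$ is $2\xi_i^{2a+2}H_i$, where
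\be\label{H}
H_i=\sum_{j\ne i}\frac{(\xi_i\xi_j)^{-a}}{\xi_i-\xi_j}+\frac{h(\xi_i)+a+\frac12}{\xi_i^{2a+1}} .
\ee
For $a=0$ the equations $H_i=0$ are the equilibrium conditions of Stieltjes. For $a>0$ and $n>1$ the map $H$ is not a gradient, and we compute its degree on the chamber $\mathcal C=\{0<\xi_1<\dots<\xi_n\}$.

For $0\le t\le1$, replace $a$ by $\nu=ta$ in the exponents of (\ref{H}), and replace $h+a+\frac12$ by
\[
g_t=t\,(h+a+\tfrac12)+(1-t)(1-x^D).
\]
There is a constant $C>0$, independent of $t$, such that $g_t\ge C$ for small $x$ and $g_t\le-Cx^D$ for large $x$. The two-body term is antisymmetric. Summing the equations over $i\le k$ and over $i>k$ therefore gives, for $0\le k\le n$,
\be\label{part}
\sum_{i\le k}\frac{g_t(\xi_i)}{\xi_i^{2\nu+1}}
=\sum_{i\le k<j}\frac{(\xi_i\xi_j)^{-\nu}}{\xi_j-\xi_i}
=-\sum_{j>k}\frac{g_t(\xi_j)}{\xi_j^{2\nu+1}} .
\ee
Take a sequence of solutions, with varying $t$. Pass to a subsequence along which the $\xi_i$ and their ratios have finite or infinite limits.

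Suppose that $\xi_1\to0$, and let $k$ be the last index for which $\xi_k/\xi_1$ is bounded. The first member of (\ref{part}) is at least $C\xi_1^{-2\nu-1}$, while the second is $o(\xi_1^{-2\nu-1})$. This is impossible, so $\xi_1$ stays away from zero.

Suppose next that $\xi_n\to\infty$, and let $k$ be the last index for which $\xi_k/\xi_n\to0$ ($k=0$ if there is none). The third member is at least $C\xi_n^{D-2\nu-1}$, while the second is $O(\xi_n^{-\nu-1})$. This is impossible because $D-\nu\ge1$.

The outer members of (\ref{part}) are thus bounded. The middle one is a sum of positive terms, so the gaps $\xi_{k+1}-\xi_k$ stay away from zero. The solutions therefore form a compact subset of $[0,1]\times\mathcal C$.

At $t=0$ the map is the gradient of
\[
\sum_{i<j}\log(\xi_j-\xi_i)+\sum_i\big(\log\xi_i-\xi_i^D/D\big).
\]
This function has a negative definite Hessian on the convex set $\mathcal C$, and it tends to $-\infty$ at the boundary and at infinity. It has exactly one critical point. Hence $H$ has degree $(-1)^n$, which proves Theorem 1.

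\subsection{General fractional power potentials}

For the potentials
\[
V(r)=-\sum_{k=1}^{2N-1}\frac{\alpha_k}{r^{k/N}}
\]
we have $D=N$, $\Omega_{2N}=-N^2E$ and $\Omega_{2N-k}=-N^2\alpha_k$. Theorem 1 then reads as follows. Choose any $N$ consecutive couplings, and give arbitrary real values to the other $N-1$ couplings and to $E<0$. The chosen couplings can be adjusted so that $E$ is the level with $n$ nodes and its eigenfunction is algebraic. The parametrisation of Ref.~\cite{bdk} by the exponential factor is the case $a=0$.

At the other extreme, $a=N-1$, we may set $\alpha_{N+1}=\dots=\alpha_{2N-1}=0$, so that
\be\label{V}
V(r)=-\sum_{k=1}^{N}\frac{\alpha_k}{r^{k/N}} .
\ee
Then $h=\mu-\lambda x^N$ with $\lambda>0$, and
\[
y=\mu+x^NY,\qquad Y=-\lambda+\sum_j\frac{\xi_j^{1-N}}{x-\xi_j}.
\]
All the Taylor coefficients of $Y$ at the origin are negative, and
\[
\Omega=\mu^2+x^N(2\mu+N+\theta)Y+O(x^{2N}).
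\]
Consequently $\alpha_1,\dots,\alpha_N$ are all strictly positive. For $N\ge2$ these solutions are therefore neither Coulomb solutions nor solutions belonging to a smaller value of $N$.

\subsection{General polynomial potentials}

For
\[
V(r)=-\frac\alpha r+\sum_{k=1}^{2d}\beta_kr^k,\qquad\beta_{2d}>0,
\]
we take $x=r$. Then $D=d+1$, $\Omega_1=-\alpha$, $\Omega_2=-E$ and $\Omega_{k+2}=\beta_k$. Any $d+1$ consecutive entries of the list
\[
\alpha,\ E,\ \beta_1,\ \dots,\ \beta_{2d-1}
\]
can thus be adjusted to give an algebraic bound state with $n$ nodes, whatever the values of the other parameters. The Coulomb coupling plays the role of the eigenvalue in Ref.~\cite{bdk}. Here it can be prescribed, and for $d\ge2$ the energy can be prescribed along with it.

\section{Relativistic equations}

From now on $m>0$ is the mass and $\alpha=\alpha_N$ is the Coulomb coupling of the potential (\ref{V}). We begin with the Klein-Gordon equation
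\[
\Big\{\frac{d^2}{dr^2}-\frac{l(l+1)}{r^2}-m^2+(E-V)^2\Big\}\psi=0 .
\]

\begin{theorem}
Let $N\ge1$, $l\ge0$ and $n\ge1$. For every sufficiently small $\alpha>0$ there is a potential (\ref{V}), with $\alpha_N=\alpha$ and all $\alpha_k>0$, for which the Klein-Gordon equation has an algebraic bound state with $n$ nodes and $0<E<m$.
\end{theorem}

Introduce a parameter $\eta>0$, a variable $x$ and a polynomial $v=\sum_{k=0}^Nv_kx^k$ by
\be\label{scal}
Nmr=\frac{x^N}{2\eta},\qquad Nr(E-V)=\frac{x^N}{2\eta}+\eta\,v(x).
\ee
Then $N\alpha=\eta v_0$, $E=m(1+2\eta^2v_N)$, and $\alpha_k$ has the sign of $v_{N-k}$. Let $\psi=r^{1/2}x^{s_0}e^qp$, with $p$ as in Theorem 1, and write $s=s_0+\theta q=\sum_{k=0}^Ns_kx^k$. We fix $s_N=-1$. The equation becomes
\be\label{kg}
\theta^2p+2s\,\theta p+\big(\theta s+s^2-\mu^2+x^Nv+\eta^2v^2\big)p=0 .
\ee
The unknowns are $\xi\in\mathcal C$, $s_0>0$, $s_1,\dots,s_{N-1}$ and $v$. The left-hand side has degree at most $n+2N$. It vanishes if and only if three groups of quantities vanish:
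\begin{itemize}
\item[(i)] its coefficients of $1,x,\dots,x^{N-1}$;
\item[(ii)] its quotient in the division by $x^Np$;
\item[(iii)] its values at $\xi_1,\dots,\xi_n$.
\end{itemize}
This gives as many equations as unknowns.

Set $\eta=0$. Group (i) says that $s+\theta p/p=\mu+O(x^N)$. It fixes $s_0,\dots,s_{N-1}$ successively, with nonzero diagonal derivatives $(2s_0+k)p(0)$. Group (ii) then fixes $v$. After these eliminations $s+\theta p/p$ is the function (\ref{y}) with $a=N-1$ and $h=\mu-x^N$, and group (iii) consists of the numbers $2p'(\xi_i)\xi_i^{2N}H_i$.

The eliminated equations have a nonsingular Jacobian over the connected set $\mathcal C$. They can therefore be used as coordinates in place of the eliminated unknowns, and the full system has the same degree as $H$ up to sign, namely $\pm1$. Its solution set $Z$ is compact. By Section 2.1, on $Z$ we have $v_0,\dots,v_{N-1}>0$ and $v_N=-1$.

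Now substitute $\eta=N\alpha/v_0$, and work on a small bounded neighbourhood of $Z$. For small $\alpha$ there is no solution on its boundary. The degree is still $\pm1$, so a solution exists, and it approaches $Z$ as $\alpha\to0$. This proves Theorem 2.

\bigskip
\noindent{\bf The Dirac equation}
\medskip

With an electrostatic potential $V$ and a scalar potential $S$, the radial equations are
\be\label{dirac}
f'+\frac\kappa rf=(m+S+E-V)g,\qquad g'-\frac\kappa rg=(m+S-E+V)f .
\ee
Here $\kappa=-l-1$ for $j=l+\frac12$ and $\kappa=l$ for $j=l-\frac12$. The case $S=0$ is Eq.~(19) of Ref.~\cite{bdk}, up to conventions. We return to $r=x^N$ and put
\[
K=-N\kappa,\qquad M=Nr(m+S),\qquad w=Nr(E-V).
\]
For $(f,g)=x^{s_0}e^{q}(F,G)$ and $s=s_0+\theta q$, Eqs.~(\ref{dirac}) become
\be\label{FG}
\theta F+(s-K)F=(M+w)G,\qquad \theta G+(s+K)G=(M-w)F .
\ee

\begin{theorem}
Let $N\ge1$, $\kappa\le-1$, $n\ge1$ and $0<\alpha<|\kappa|$. Let $M(x)$ be a polynomial with nonnegative coefficients and $M(0)=0$, of degree $1\le D\le3K$. Then there is a real polynomial $w$ of degree $D$, with $w(0)=N\alpha$, for which Eqs.~(\ref{dirac}) have an algebraic bound state. More precisely, $s_0=N\sqrt{\kappa^2-\alpha^2}$, the real polynomial $q$ has degree $D$ and negative leading coefficient, and each of $F$, $G$ is a real polynomial of degree $n$ with $n$ positive zeros.

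If $S=0$, the potential has the form (\ref{V}), with $\alpha_N=\alpha$ and all $\alpha_k>0$, and
\[
m\sqrt{1-\alpha^2/\kappa^2}<E<m .
\]
\end{theorem}

The proof consists in deforming $M$ into the Coulomb case $M=x$, while controlling the complex zeros of $F-iG$.

\medskip\noindent{\it A condition on one polynomial.}
Put $P=F-iG$, $P^*=F+iG$ and $c=K-iM$. Eqs.~(\ref{FG}) are equivalent to
\be\label{P}
cP^*-\theta P=QP,\qquad Q=s-iw .
\ee
Thus every complex polynomial $P$ which divides $cP^*-\theta P$ gives a solution. The exponent $s$ and the potential $w$ are read off from the quotient, and both are automatically real.

Define $\chi_0\in(0,\pi/2)$ by $\sin\chi_0=\alpha/|\kappa|$. Let $\mathcal O$ be the set of polynomials
\[
P=e^{i\chi_0/2}\prod_{j=1}^n\Big(1-\frac x{z_j}\Big),\qquad z_j=|z_j|e^{i\delta_j}\ne0,
\]
such that
\be\label{dom}
0<\delta_j<\frac\pi{2D},\qquad \chi\equiv\chi_0-2\sum_j\delta_j>0 .
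\ee
It is an open subset of a real affine space of dimension $2n$. Replace $M$ by $(1-t)M+tx$, and let $\Phi_t(P)\in\mathbb C^n=\mathbb R^{2n}$ be the remainder in the division of $cP^*-\theta P$ by $P$. Until the degree has been computed, $M$ denotes this deformed polynomial. At a zero of $\Phi_t$, Eq.~(\ref{P}) gives
\be\label{Q0}
Q(0)=Ke^{-i\chi_0},
\ee
which says that $s_0$ and $w(0)$ have the required values.

We shall use the following observation twice.

\medskip\noindent
$(*)$ {\it If $Q$ is a polynomial satisfying (\ref{Q0}), a nonzero polynomial solution of (\ref{P}) has no zero on $[0,\infty)$.}

\medskip\noindent
Indeed, at a positive zero both $F$ and $G$ would vanish, and the linear system (\ref{FG}) is regular there. If $P=p_kx^k+\cdots$ with $k\ge1$ and $p_k\neq0$, the lowest order of (\ref{P}) gives $K\bar p_k=(k+Ke^{-i\chi_0})p_k$. This is impossible since $|k+Ke^{-i\chi_0}|>K$.

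\medskip\noindent{\it The zeros of $P$.}
Let $\Phi_t(P)=0$, and write $c_j=c(z_j)$. In the sector (\ref{dom}), including its upper edge, we have $\im M(z)>0$. Hence $|c_j|\ge\re c_j>K$. The zeros of $P^*$ lie in the lower half plane. The Bethe equations
\be\label{bethe}
z_jP'(z_j)=c_jP^*(z_j)
\ee
therefore show that the $z_j$ are simple zeros. Since $|z_j-z_k|\le|z_j-\bar z_k|$, they also give
\be\label{pick}
|c_j|=\frac{|z_j|}{|z_j-\bar z_j|}\prod_{k\ne j}\frac{|z_j-z_k|}{|z_j-\bar z_k|}\le\frac1{2\sin\delta_j}.
\ee
This is the Schwarz-Pick bound for the Blaschke product $P/P^*$. From $D\le3K$, $K\ge1$ and the concavity of the sine we have
\be\label{sin}
\sin\frac{\pi}{2D}\ge\sin\frac\pi{6K}\ge\frac1{2K}.
\ee

The function $P^*/P$ tends to $e^{-i\chi}$ at infinity, and by (\ref{bethe}) its residues are $z_j/c_j$. Thus
\be\label{pf}
\frac{P^*}{P}=e^{-i\chi}+\sum_j\frac{z_j}{c_j\,(x-z_j)} .
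\ee
It vanishes at $x=\bar z_k$, so that
\be\label{gram}
e^{-i\chi}=\sum_jA_{kj}u_j,\qquad A_{kj}=\frac{i}{z_j-\bar z_k},\qquad u_j=\frac{z_j}{M(z_j)+iK}.
\ee
Note that $|u_j|=|z_j|/|c_j|$. Let $\omega_j$ be the argument of $1/u_j=M(z_j)/z_j+iK/z_j$. The first term lies in the closed first quadrant and the second in the open one. Hence
\be\label{omega}
0<\omega_j<\frac\pi2,\qquad\sin\omega_j\ge\frac{K\cos\delta_j}{|c_j|},
\ee
where $\cos\delta_j\ge\sqrt3/2$ by (\ref{pick}).

The matrix $A$ is Hermitian. Multiply (\ref{gram}) by $\bar u_k$, sum over $k$ in any set $B$ of indices and take the imaginary part. The terms with both indices in $B$ drop out, and we obtain
\be\label{sum}
\sum_{k\in B}|u_k|\sin(\omega_k-\chi)=\im\sum_{k\in B,\ j\notin B}\bar u_kA_{kj}u_j .
\ee
This relation plays the role which (\ref{part}) had in Section 2.

\medskip\noindent{\it Compactness.}
Take a sequence of zeros of the maps $\Phi_t$. Pass to a subsequence along which $t$ and the $\delta_j$ converge, the $z_j$ with $j\in I$ converge, and the remaining $z_j$, $j\in J$, tend to infinity.

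All the monomials of $M(z)$ lie in the first quadrant, so $|M(z)|\ge M(|z|)/\sqrt2$. For $j\in J$ this gives $|c_j|\to\infty$, and then $\delta_j\to0$ by (\ref{pick}). Since $\arg M(z_j)\le D\delta_j$, we also have $\omega_j\to0$. For $k\in I$ and $j\in J$ we eventually have $|A_{kj}|\le2/|z_j|$, whence
\[
|A_{kj}u_j|\le\frac2{|c_j|}\to0,\qquad|A_{jk}u_k|\le\frac{2|z_k|}{K|z_j|}\to0 .
\]
For $B=I$ and for $B=J$, the right-hand side of (\ref{sum}) is therefore $o\big(\sum_{k\in B}|u_k|\big)$.

Suppose that $\chi\to0$. Then $I$ is not empty, for otherwise $\chi\to\chi_0$. For $k\in I$ the $c_k$ are bounded, so by (\ref{omega}) the numbers $\sin(\omega_k-\chi)$ eventually exceed a positive constant. This contradicts (\ref{sum}) with $B=I$. Hence $\chi$ has a positive limit. If $J$ were not empty, (\ref{sum}) with $B=J$ would give $\sin\chi\to0$. As $\chi<\pi/2$, we conclude that $J$ is empty.

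The polynomials $P\prod_j|z_j|$ now converge to a polynomial of degree $n$. The quotients $Q$ converge as well, and (\ref{P}) and (\ref{Q0}) hold in the limit. By $(*)$, no $z_j$ tends to a point of $[0,\infty)$. No $z_j$ tends to the upper edge of the sector either, since $|c|>K$ there and (\ref{pick}) would contradict (\ref{sin}). The limit of $P$ thus belongs to $\mathcal O$. The degree of $\Phi_t$ is therefore defined and independent of $t$.

\medskip\noindent{\it The Coulomb end point.}
At $t=1$ we have $c=K-ix$. For an arbitrary $P\in\mathcal O$ write $cP^*-\theta P=QP+\Phi$, where $\Phi$ is the remainder. At infinity
\[
\frac{P^*}P=e^{-i\chi}\Big(1+\frac{2iT}x+\cdots\Big),\qquad T=\sum_j\im z_j .
\]
Computing $Q$ from this expansion, and $Q(0)$ from the value at $x=0$, we find
\be\label{Qc}
Q=-ie^{-i\chi}x+Q(0),\qquad Q(0)=e^{-i\chi}(K+2T)-n=Ke^{-i\chi_0}-\frac{\Phi(0)}{P(0)} .
\ee
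Multiplying the last equality by $e^{i\chi}$ and taking the imaginary part gives
\be\label{somm}
n\sin\chi-K\sin(\chi_0-\chi)=\im\Big(e^{i\chi}\frac{\Phi(0)}{P(0)}\Big).
\ee
The left-hand side has a positive derivative on $(0,\chi_0)$ and exactly one zero $\chi_1$ there. This is Sommerfeld's quantisation condition.

Every zero of $\Phi_1$ thus has $\chi=\chi_1$ and the same quotient
\[
Q_1=Ke^{-i\chi_0}-ie^{-i\chi_1}x .
\]
The difference of two zeros solves (\ref{P}) with $Q=Q_1$ and vanishes at the origin, so it is zero by $(*)$. Next, let $\dot P$ be a first order variation of a zero, with $\dot P(0)=0$ and $\dot\Phi=0$. Then (\ref{somm}) gives $\dot\chi=0$, and (\ref{Qc}) gives $\dot Q=0$. So $\dot P$ also solves (\ref{P}), and $\dot P=0$ by $(*)$. Hence $\Phi_1$ has at most one zero, and such a zero is nondegenerate.

It remains to check that the classical Dirac-Coulomb solution belongs to $\mathcal O$. Put
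\[
\sigma_\pm=\tfrac12(\chi_0\pm\chi_1),\qquad \beta=\frac1{2K\cos\sigma_-},
\]
so that $\sin\sigma_-=n\beta\sin\chi_1$. Let $U$ be the Laguerre polynomial $L_n^{(2s_0)}(2x\sin\chi_1)$, normalised by $U(0)=1$. It has $n$ simple positive zeros $x_k$ and satisfies
\[
\theta^2U+2s_0\theta U=2x\sin\chi_1\,(\theta U-nU).
\]
The polynomial
\[
P=e^{i\chi_0/2}U+\beta e^{-i\chi_1/2}\theta U
\]
has degree $n$, and
\begin{align*}
K(P^*-e^{-i\chi_0}P)&=2iK\beta\sin\sigma_+\,e^{-i\chi_0/2}\,\theta U,\\
-ix(P^*-e^{-i\chi_1}P)&=\beta e^{-i\chi_1/2}(\theta^2U+2s_0\theta U).
\end{align*}
The sum of these two expressions equals $\theta P$, by $s_0=K\cos\chi_0$ and the identity
\[
\cos\sigma_-\,e^{i\sigma_+}=i\sin\sigma_+\,e^{-i\sigma_-}+\cos(\sigma_++\sigma_-).
\]
This is Eq.~(\ref{P}) with $Q=Q_1$.

At a zero $z$ of $P$ we have $U(z)\neq0$ and
\[
\sum_k\frac{x_kz-|z|^2}{|x_k-z|^2}=\sum_k\frac z{x_k-z}=\frac{e^{i\sigma_+}}\beta .
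\]
Since $0<\sigma_+<\pi/2$, this forces $\im z>0$ and $\re z>0$. Then $|c(z)|>K$, and (\ref{pick}) and (\ref{sin}) show that $\arg z<\pi/(2D)$.

On $x>0$ the argument of $e^{i\chi_1/2}P$ increases from $\sigma_+$ to $\sigma_++n\pi-\sum_j\delta_j$. The imaginary part of this function is $U\sin\sigma_+$, which has $n$ positive zeros. Hence $\sum_j\delta_j<\sigma_+$, and $-\pi<\chi<\pi/2$. The leading terms of (\ref{P}) give $e^{-i\chi}=e^{-i\chi_1}$, so $\chi=\chi_1>0$ and $P\in\mathcal O$.

The degree is therefore $\pm1$, and $\Phi_0$ has a zero.

\medskip\noindent{\it Properties of the solution.}
Let $M_D$ be the leading coefficient of $M$. That of $Q$ is $-iM_De^{-i\chi}$, so
\[
s_D=-M_D\sin\chi<0,\qquad w_D=M_D\cos\chi>0 .
\]
The solution thus decays exponentially at infinity. At the origin it has the regular behaviour $r^{\sqrt{\kappa^2-\alpha^2}}$. On $x>0$ the argument of $P$ increases from $\chi_0/2$ to $n\pi+\chi/2$, with $0<\chi<\chi_0<\pi/2$. Hence $F$ and $G$ have $n$ positive zeros each.

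For $S=0$ we have $M=Nmx^N$ and $D=N$. The polynomial $Q+n$ is the polynomial part of $cP^*/P$ at infinity. From (\ref{pf}) we read off
\be\label{coup}
E=m\cos\chi,\qquad\alpha_k=m\sum_{j=1}^n\re\frac{z_j^k}{c_j}\qquad(1\le k<N).
\ee
The argument of $c_j=K-iNmz_j^N$ lies between $N\delta_j-\pi/2$ and $0$. That of $z_j^k/c_j$ therefore lies in $(0,\pi/2)$, and $\alpha_k>0$. This completes the proof of Theorem 3.

\medskip\noindent{\it Examples.}
For $S=0$ and $n=1$, Eq.~(\ref{bethe}) reads $Nmz^N+iK=e^{i(\chi_0-\delta)}/(2\sin\delta)$. One solves
\[
\sin\big(\chi_0-(N+1)\delta\big)=2K\sin\delta\,\cos N\delta,\qquad0<\delta<\frac{\chi_0}{N+1},
\]
and obtains
\begin{gather*}
|z|^N=\frac{\cos(\chi_0-\delta)}{2Nm\sin\delta\,\cos N\delta},\qquad E=m\cos(\chi_0-2\delta),\\
\alpha_k=2m|z|^k\sin\delta\,\sin\big(\chi_0-(k+1)\delta\big)\qquad(1\le k<N).
\end{gather*}

If $S=0$ and $N$ is even, the reflection $x\to-x$ preserves $M$ and moves all the zeros of $F$ and $G$ to the negative axis. Each solution of Theorem 3 then yields a nodeless bound state, with the same energy and with couplings $(-1)^k\alpha_k$.

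For $N=1$ the theorem applies to any polynomial scalar potential with nonnegative coefficients and degree less than $3|\kappa|$. It provides a Coulomb plus polynomial vector potential with an algebraic bound state, for every $n\ge1$. Problems of this kind were considered in Refs.~\cite{bk,zno}.

\medskip\noindent{\it The channels $j=l-1/2$.}
Exchanging $f$ and $g$ and reversing the signs of $\kappa$, $E$ and $V$ turns Theorem 3 into a statement on $\kappa\ge1$ and repulsive potentials. For attractive potentials we have the following result.

\begin{theorem}
Let $S=0$, $N\ge1$, $\kappa\ge1$ and $n\ge1$. For every sufficiently small $\alpha>0$ there is a potential (\ref{V}), with $\alpha_N=\alpha$ and all $\alpha_k>0$, for which Eqs.~(\ref{dirac}) have an algebraic bound state with $0<E<m$ whose upper component $f$ has $n$ nodes.
\end{theorem}

We use the scaling (\ref{scal}), and put $L=N\kappa$ and $G=\eta\hat G$. Eqs.~(\ref{FG}) become
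\be\label{weak}
\theta F+(s+L)F=(x^N+\eta^2v)\hat G,\qquad\theta\hat G+(s-L)\hat G=-vF .
\ee
Take $F=R+x^Np$ with $\deg R<N$, and $\deg\hat G\le n+N$. The unknowns are $R$, $\hat G$ and those of Eq.~(\ref{kg}). Their number, $2n+4N+2$, equals the number of equations.

At $\eta=0$ the lowest $N$ coefficients of the first equation form a triangular system for $R$, with diagonal entries $k+s_0+L>0$. They give $R=0$. The other coefficients give
\[
\hat G=\theta p+(s+L+N)p .
\]
The second equation then becomes Eq.~(\ref{kg}) at $\eta=0$, with $l=\kappa$ and with $s+N/2$ in place of $s$. The two extra eliminations have nonsingular Jacobians, so the degree is again $\pm1$. As in Theorem 2, we obtain a solution for each small $\alpha$, with $\alpha_k>0$, $0<E<m$ and $s_0>0$.

To count the nodes, note that the first of Eqs.~(\ref{weak}) gives $R=\eta^2\tilde R$, where $\tilde R$ has bounded coefficients and
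\[
\tilde R(0)=\frac{v_0\hat G(0)}{s_0+L}.
\]
As $\alpha\to0$ we have $\hat G(0)/p(0)\to2L+N$, while $v_0$ and $p(0)$ stay away from zero. So $R$ and $x^Np$ have the same sign on a fixed interval $(0,x_*)$, and $F$ does not vanish there. Beyond $x_*$ it has exactly $n$ zeros, close to the $\xi_j$. This proves Theorem 4.

\medskip
Some questions remain open. We have not shown that the tuned couplings are unique, nor that Theorems 2 and 4 extend to all subcritical $\alpha$. Purely electrostatic polynomial potentials lie outside our theorems, since they have no bound states at all \cite{ples}. They can nevertheless have algebraic solutions in the continuum. For $m=1$, $\kappa=-2$, $S=0$, $V=-r^2/4$ and $E=1/2$, substitution shows that
\[
f=\cos\tau-\frac2r\sin\tau,\qquad g=\Big(\frac4{r^2}-1\Big)\sin\tau-\frac2r\cos\tau,\qquad\tau=\frac r2+\frac{r^3}{12},
\]
is a solution of (\ref{dirac}), regular at the origin. It is a sum of two algebraic solutions with imaginary exponents. We have not classified the solutions of this type.

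\end{document}
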